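\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title[Spectra of Automorphisms and Weighted Automorphisms]{Spectra of Automorphisms and Weighted Automorphisms of Commutative Banach Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Kamowitz and Scheinberg from 1969, the spectrum of a non-periodic automorphism $U$ of a commutative semisimple Banach algebra contains the unit circle. We determine all such spectra: they are exactly the compact connected subsets of $\C\setminus\{0\}$ that contain the unit circle. We also solve the problem of Kitover and Orhon on extending the theorem to weighted automorphisms $wU$ of subexponential growth. For an arbitrary invertible weight, we show that the spectrum of $wU$ separates $0$ from $\infty$. Up to two points this is the only restriction, so the spectrum need not contain a circle.
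\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a unital commutative semisimple complex Banach algebra, and let $\T$ be the unit circle. An automorphism $U$ of $A$ is \textit{non-periodic} if $U^n\ne I$ for all $n\geqslant1$. Each $w\in A$ gives a \textit{weighted automorphism} $T=wU$. On Gelfand transforms it acts as the weighted composition operator
$$Tf=w\cdot f\circ\varphi,$$
where $\varphi$ is a homeomorphism of the maximal ideal space. The same formula defines an operator $\check T$ on the uniform closure $\check A$ of $A$.

Kamowitz and Scheinberg \cite{KS} proved that $\T\subset\sigma(U)$ whenever $U$ is non-periodic. Other proofs are due to Johnson \cite{Jo} and Huang \cite{Hu}. The spectrum is also connected, as was stated in \cite{Sc2} and proved in \cite{Hu}. Scheinberg \cite{Sc1,Sc2} studied which sets occur as spectra and realized several special classes of sets, and Gorin \cite{Go} gave further examples. Whether every compact connected set containing $\T$ occurs, with the point $0$ necessarily excluded, has remained open; see Gorin and Kitover \cite{GK}. The question was recorded as unsolved in 2025 by Kitover and Orhon \cite[Problem 3.1]{KO}.

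Less is known when a weight is present. Kitover and Orhon \cite[Problem 2.3]{KO} ask whether $\T\subset\sigma(T)$ whenever $U$ is non-periodic and $\sigma(\check T)\subset\T$. They prove this under the non-quasianalyticity condition
$$\sum_{n\in\Z}\frac{\bigl|\log\|\check T^n\|\bigr|}{1+n^2}<\infty,$$
and also when every point of the Shilov boundary is a non-periodic peak point for $\check A$ \cite[Theorems 2.1 and 2.4]{KO}. Both proofs use normal families to transfer analytic continuation of the resolvent from $A$ to $\check A$. This step needs more than subexponential growth.

In this paper we solve both problems, and then treat invertible weights with no growth condition. Section 4 shows that one non-periodic orbit along which the weight grows subexponentially forces a full circle into the spectrum. The form in which we prove this gives a positive answer to \cite[Problem 2.3]{KO}. Section 5 gives the complete list of spectra of non-periodic automorphisms. In Section 6 we prove that $\sigma(wU)$ separates $0$ from $\infty$ whenever $U$ is non-periodic and $w$ is invertible. Conversely, every compact set that separates $0$ from $\infty$ becomes such a spectrum after two points are added.

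The separation theorem uses Birkhoff averages on the maximal ideal space, with high powers of a function serving to localize the operator. These two tools were applied to weighted rotations of Bergman spaces by Dong, Gao and Zhou \cite{DGZ}. In a general algebra, all we know about the norms of the powers is the spectral radius formula. We make up for this with the differential operators of infinite order from the classical proof of Fabry's gap theorem; see \cite{Bi}.

The principal results are Corollary \ref{main1}, Theorem \ref{main2}, Theorem \ref{main3} and Theorem \ref{main4}.

\section{Preliminaries}

We regard $A$ as an algebra of continuous functions on its maximal ideal space $\M$. Its norm is $\|\cdot\|$, and $\|\cdot\|_\infty$ is the supremum norm on $\M$. Thus
\begin{equation}\label{radius}
\|f\|_\infty=\lim_{k\to\infty}\|f^k\|^{1/k}\leqslant\|f\|.
\end{equation}
By semisimplicity, every automorphism $Uf=f\circ\varphi$ is bounded, and $U^n=I$ exactly when the $n$-th iterate of $\varphi$ is the identity. The operator $wU$ is invertible exactly when $w$ has no zero in $\M$.

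We need three classical facts. The first is Birkhoff's theorem for invertible transformations; see \cite{Wa}.

\begin{theorem}\label{birkhoff}
Suppose $\varphi$ is an invertible measure preserving transformation of a probability space with measure $\mu$, and $h\in L^1(\mu)$. Then the averages of $h$ along the forward and backward orbits of $x$ converge to a common finite limit for almost every $x$. If $\mu$ is ergodic, this limit is $\int h\,d\mu$.
\end{theorem}

The second is a form of the two constants theorem. It follows by applying the three circles inequality along a chain of discs.

\begin{lemma}\label{two}
Suppose $\Omega\subset\C$ is a domain, $\Delta\subset\Omega$ is a closed disc, and $\lambda_1\in\Omega$. Then there are a compact set $L\subset\Omega$ and $\gamma\in(0,1)$ such that
$$|F(\lambda_1)|\leqslant\Bigl(\max_\Delta|F|\Bigr)^{\gamma}\Bigl(\max_L|F|\Bigr)^{1-\gamma}$$
for every $F$ analytic in $\Omega$.
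\end{lemma}

The third concerns entire functions. If $\Lambda$ is a set of positive integers of density zero, then
\begin{equation}\label{E}
E(s)=\prod_{n\in\Lambda}\Bigl(1-\frac{s^2}{n^2}\Bigr)=\sum_{j=0}^\infty E_js^j
\end{equation}
has exponential type zero; see \cite{Bo}. Thus $|E(s)|\leqslant C_\epsilon e^{\epsilon|s|}$ and $\sum_j j!\,|E_j|\epsilon^{-j}<\infty$ for every $\epsilon>0$. For $F$ analytic in an open set $\Omega\subset\C\setminus\{0\}$, put
$$(\mathcal EF)(\lambda)=\sum_{j=0}^\infty E_j\,\frac{d^j}{dt^j}F(\lambda e^t)\Big|_{t=0}.$$
By Cauchy's estimates the series converges locally uniformly, so $\mathcal EF$ is analytic in $\Omega$. Moreover,
\begin{equation}\label{local}
|(\mathcal EF)(\lambda)|\leqslant C_\epsilon\max_{|t|\leqslant\epsilon}|F(\lambda e^t)|
\end{equation}
whenever $\lambda e^t\in\Omega$ for all complex $t$ with $|t|\leqslant\epsilon$. On an annulus centred at $0$, the operator $\mathcal E$ multiplies the Laurent coefficient of $\lambda^n$ by $E(n)$.

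\section{Notations}

Throughout, $A$, $U$, $\varphi$, $w$ and $T=wU$ are as in the introduction. We write $\C^*=\C\setminus\{0\}$. A compact set $K\subset\C^*$ \textit{separates $0$ from $\infty$} if $0$ lies in a bounded component of $\C\setminus K$.

For $n\in\Z$, the $n$-th iterate of $\varphi$ is $\varphi_n$. Put $w_{(0)}=1$ and, for $n\geqslant1$,
$$w_{(n)}=\prod_{j=0}^{n-1}w\circ\varphi_j,\qquad w_{(-n)}=\prod_{j=1}^{n}\frac1{w\circ\varphi_{-j}},$$
the latter wherever it is defined. If $w$ is invertible, then $T^nf=w_{(n)}\cdot f\circ\varphi_n$ for all $n\in\Z$. In that case we set
$$r_+=\lim_{n\to\infty}\|w_{(n)}\|_\infty^{1/n},\qquad r_-=\lim_{n\to\infty}\|w_{(-n)}\|_\infty^{-1/n}.$$
Then $0<r_-\leqslant r_+$. Since $\|\check T^n\|=\|w_{(n)}\|_\infty$, the spectral radii of $\check T$ and $\check T^{-1}$ are $r_+$ and $1/r_-$.

Let $r>0$. We call $x\in\M$ \textit{$r$-tempered} if $w$ has no zero on the two-sided orbit of $x$ and, for every $\epsilon>0$, there is $C_\epsilon$ such that
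$$|w_{(n)}(x)|\leqslant C_\epsilon r^ne^{\epsilon|n|},\qquad n\in\Z.$$

For a fixed positive integer $\ell$, define the numbers $p_k(n)$ by
$$P(z)=\frac1{2\ell+1}\sum_{|j|\leqslant\ell}z^j,\qquad P(z)^k=\sum_np_k(n)z^n.$$
Each $p_k$ is a symmetric probability distribution supported in $\{|n|\leqslant k\ell\}$. For even $k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{centre}
p_k(0)=\sum_np_{k/2}(n)^2\geqslant\frac1{k\ell+1}.
\end{equation}

\section{Circles in the Spectrum}

We first show that an arc in the resolvent set makes certain sums along an orbit exponentially small. We may then test these sums on elements of $A$ whose norms are exponentially large, and so never need to pass to $\check A$. The weights $p_k$ are discrete versions of the cutoff functions of Ehrenpreis and H\"ormander; see \cite[Section 8.4]{Ho}.

\begin{lemma}\label{small}
Suppose $w$ has no zero on the orbit of $x$. For $g\in A$, $\theta\in\R$ and $k\geqslant1$, put
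$$\Sigma_k(g,\theta)=\sum_np_k(n)w_{(n)}(x)g(\varphi_n(x))e^{in\theta},\qquad
W_k=\max_{|n|\leqslant k(\ell+1)}|w_{(n)}(x)|.$$
If $I-e^{i\theta}T$ has an inverse of norm at most $B$, then
$$|\Sigma_k(g,\theta)|\leqslant W_k(B/\ell)^k\|g\|.$$
\end{lemma}

\begin{proof}
Let $h=(I-e^{i\theta}T)^{-k}g$ and $y(n)=e^{in\theta}w_{(n)}(x)h(\varphi_n(x))$. Let $\tau$ be the shift $(\tau y)(n)=y(n+1)$. Since $w_{(n+1)}(x)=w_{(n)}(x)w(\varphi_n(x))$ for all $n\in\Z$, we have
$$e^{in\theta}w_{(n)}(x)g(\varphi_n(x))=\bigl((1-\tau)^ky\bigr)(n).$$
Hence
$$\Sigma_k(g,\theta)=\bigl(P(\tau)^k(1-\tau)^ky\bigr)(0)
=\frac{\bigl((\tau^{-\ell}-\tau^{\ell+1})^ky\bigr)(0)}{(2\ell+1)^k}.$$
The numerator is a signed sum of $2^k$ values $y(n)$ with $|n|\leqslant k(\ell+1)$. Each has modulus at most $W_kB^k\|g\|$.
\end{proof}

The test elements will come from the next lemma.

\begin{lemma}\label{filter}
Suppose $a\in\ell^\infty(\Z)$, $\beta\in\R$ and $0<\eta<1$. Let $\chi(t)=\sum_jc_je^{ijt}$ be a smooth $2\pi$-periodic function supported in $[\beta-\eta,\beta+\eta]+2\pi\Z$, and put
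$$b_k(n)=\sum_{|j|\leqslant k}c_je^{-j^2/k}a(n+j).$$
Then there are complex measures $\nu_k$ on $[\beta-2\eta,\beta+2\eta]$ such that $\|\nu_k\|\leqslant Ck$ and
$$\Bigl|b_k(n)-\int e^{int}\,d\nu_k(t)\Bigr|\leqslant Cke^{-k\eta^2/4},\qquad |n|\leqslant k\ell,$$
where $C$ is independent of $k$ and $n$.
\end{lemma}

\begin{proof}
Put
$$h_k(t)=\sum_{|j|\leqslant k}c_je^{-j^2/k}e^{ijt},\qquad
\alpha_k(t)=\sum_{|s|\leqslant k(\ell+1)}a(s)e^{-ist}.$$
Then $|h_k|\leqslant\sum|c_j|$ and $|\alpha_k|\leqslant Ck$. For $|n|\leqslant k\ell$,
$$b_k(n)=\frac1{2\pi}\int_{\beta-\pi}^{\beta+\pi}h_k(t)\alpha_k(t)e^{int}\,dt.$$
The function $h_k$ differs by at most $e^{-k}\sum|c_j|$ from
$$\sum_{j\in\Z}c_je^{-j^2/k}e^{ijt}=\sqrt{\frac{k}{4\pi}}\int_\R\chi(t+s)e^{-ks^2/4}\,ds.$$
If $2\eta\leqslant|t-\beta|\leqslant\pi$, only $|s|\geqslant\eta$ contributes to this integral. So $|h_k(t)|\leqslant Ce^{-k\eta^2/4}$ for such $t$. It remains to take $d\nu_k=(2\pi)^{-1}h_k\alpha_k\,dt$ on $[\beta-2\eta,\beta+2\eta]$.
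\end{proof}

Like Johnson's argument for $w=1$ in \cite{Jo}, the next proof studies the frequencies of the sequences $f(\varphi_n(x))$ and uses that frequencies add under multiplication.

\begin{theorem}\label{tempered}
Suppose $\lambda_0\ne0$, $0<\delta<1$, and the arc $\{\lambda_0e^{i\theta}:|\theta|\leqslant2\delta\}$ does not meet $\sigma(T)$. Let $N=\lfloor\pi/\delta\rfloor!$. Then $\varphi_N(x)=x$ for every $|\lambda_0|$-tempered point $x$.

In particular, if some non-periodic point is $r$-tempered, then $r\T\subset\sigma(T)$.
\end{theorem}

\begin{proof}
After dividing $w$ by $\lambda_0$, we may assume that $\lambda_0=1$. Put
$$B=\max_{|\theta|\leqslant2\delta}\|(I-e^{i\theta}T)^{-1}\|,\qquad D=\max\{1,\|U\|,\|U^{-1}\|\}.$$
Fix a $1$-tempered point $x$ and $f\in A$, and let $a(n)=f(\varphi_n(x))$. Since $A$ separates the points of $\M$, it suffices to show that the bounded sequence $a$ has period $N$.

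Take $\beta\in\R$ with $e^{iN\beta}\ne1$. The order of $e^{i\beta}$ is infinite or greater than $\pi/\delta$. So there is $m\geqslant1$ such that, for every $\theta\in\R$,
\begin{equation}\label{dense}
\operatorname{dist}(\theta+j\beta,2\pi\Z)\leqslant\delta\quad\text{for some }j\in\{0,\dots,m\}.
\end{equation}
Put $\eta=\delta/(2m)$ and fix an integer $\ell\geqslant2BD^m$. Let $\chi$ be any function as in Lemma \ref{filter}, let $b_k$ and $\nu_k$ be as given there, and define
$$g_k=\sum_{|s|\leqslant k}c_se^{-s^2/k}U^sf\in A,\qquad \tilde b_k(n)=\int e^{int}\,d\nu_k(t).$$
Below, $C$ denotes constants independent of $k$, $n$ and $\theta$. We have $g_k(\varphi_n(x))=b_k(n)$ and $\|g_k\|\leqslant CD^k$. Also $|b_k(n)|\leqslant C$, and hence $|\tilde b_k(n)|\leqslant C$ for $|n|\leqslant k\ell$.

Given any $\theta\in\R$, choose $j$ as in (\ref{dense}). By Lemma \ref{filter},
$$\bigl|b_k(n)^m-b_k(n)^{m-j}\,\tilde b_k(n)^j\bigr|\leqslant Cke^{-k\eta^2/4},\qquad|n|\leqslant k\ell.$$
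So $\Sigma_k(g_k^m,\theta)$ differs by at most $CW_kke^{-k\eta^2/4}$ from
$$\int\cdots\int\Sigma_k\bigl(g_k^{m-j},\theta+t_1+\dots+t_j\bigr)\,d\nu_k(t_1)\cdots d\nu_k(t_j),$$
where no integration takes place if $j=0$. In this integral, $\theta+t_1+\dots+t_j$ lies within $\delta+2m\eta=2\delta$ of $2\pi\Z$. By Lemma \ref{small}, the integrand is therefore bounded by $CW_k(BD^m/\ell)^k\leqslant CW_k2^{-k}$. We obtain
$$|\Sigma_k(g_k^m,\theta)|\leqslant CW_k\bigl(k^m2^{-k}+ke^{-k\eta^2/4}\bigr)\qquad\text{for all }\theta\in\R.$$
The mean of $\Sigma_k(g_k^m,\theta)$ over $\theta\in[0,2\pi]$ is $p_k(0)b_k(0)^m$. By (\ref{centre}), for even $k$,
$$|b_k(0)|^m\leqslant C(k\ell+1)W_k\bigl(k^m2^{-k}+ke^{-k\eta^2/4}\bigr).$$
Since $x$ is $1$-tempered and $\ell$ is fixed, $W_k^{1/k}\to1$. So the right side tends to $0$. As $b_k(0)\to\sum_sc_sa(s)$, we conclude that $\sum_sc_sa(s)=0$.

Let $u$ be the distribution on $\R/2\pi\Z$ with $u(e^{int})=a(n)$. We have shown that $u$ vanishes near every $\beta$ with $e^{iN\beta}\ne1$. Hence $u$ is a finite combination of point masses and their derivatives at the multiples of $2\pi/N$. This means that
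$$a(n)=\sum_{\zeta^N=1}q_\zeta(n)\zeta^n$$
for some polynomials $q_\zeta$. On each residue class modulo $N$, the sequence $a$ is a bounded polynomial, and so is constant.
\end{proof}

The last assertion of the theorem was proved in \cite[Proposition 2.8]{KO} under two stronger hypotheses: that $|w_{(n)}(x)|\leqslant r^n$ for all $n\in\Z$ at a non-periodic point of the Shilov boundary, and that every point of that boundary is a peak point. We can now answer Problem 2.3 of \cite{KO}.

\begin{corollary}\label{main1}
Suppose $U$ is non-periodic, $w\in A$ and $\sigma(\check T)\subset\T$. Then $\T\subset\sigma(T)$.
\end{corollary}

\begin{proof}
The function $1$ is in the range of $\check T$, so $w$ has no zero in $\M$. The hypothesis then gives $r_-=r_+=1$, so every point of $\M$ is $1$-tempered. If $\T\not\subset\sigma(T)$, Theorem \ref{tempered} gives a single $N$ such that $\varphi_N$ fixes every point. Then $U^N=I$, a contradiction.
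\end{proof}

The next corollary allows the weight to have zeros.

\begin{corollary}
Suppose $\mu$ is an ergodic $\varphi$-invariant Borel probability measure on $\M$ for which the periodic points form a null set. If $\log|w|\in L^1(\mu)$, then $\sigma(T)$ contains the circle $r\T$, where $r=\exp\int\log|w|\,d\mu$.
\end{corollary}

\begin{proof}
By Theorem \ref{birkhoff}, almost every point is $r$-tempered. Apply Theorem \ref{tempered} at one that is not periodic.
\end{proof}

\begin{example}
Let $A$ be the Wiener algebra on $\T$, let $\varphi$ be an irrational rotation, and let $w$ be invertible. By unique ergodicity, $r_-$ and $r_+$ both equal the geometric mean $c$ of $|w|$. So $c\T\subset\sigma(T)$. In \cite[Remark 4.6]{KO} it is asked whether equality always holds, and it does. Given $\epsilon\in(0,1)$, choose a zero-free trigonometric polynomial $q$, of degree $d$ say, with $\|w/q-1\|<\epsilon$. For $n\geqslant1$,
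$$\|T^n\|=\|w_{(n)}\|\leqslant(1+\epsilon)^n(2dn+1)\|q_{(n)}\|_\infty
\leqslant(2dn+1)\Bigl(\frac{1+\epsilon}{1-\epsilon}\Bigr)^n\|w_{(n)}\|_\infty.$$
Thus $T$ has spectral radius $c$. In the same way $T^{-1}$ has spectral radius $1/c$, and so $\sigma(T)=c\T$.
\end{example}

\section{Spectra of Automorphisms}

In this section $w=1$. We first realize a given set as the spectrum of a linear operator, and then make that operator the first order part of an automorphism at a fixed point. The space in the next lemma is a quasianalytic class in the sense of S.~N.~Bernstein: it is defined by very rapid approximation with analytic functions.

\begin{lemma}\label{qa}
Suppose $K\subset\C$ is compact and connected, and $\T\subset K$. Then there is a Banach space $X$ of continuous functions on $K$ such that
\begin{enumerate}
\item $1\in X$, and $\max_K|f|\leqslant\|f\|_X$ for all $f\in X$;
\item multiplication by $z$ is bounded on $X$, and its spectrum is $K$;
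\item if $f\in X$ vanishes on $\T$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\Omega_j=\{z:\operatorname{dist}(z,K)<1/j\}$, $j\geqslant1$, are decreasing bounded domains. By Montel's theorem and the identity theorem, there is $\epsilon_j>0$ such that, for $F$ analytic in $\Omega_j$,
\begin{equation}\label{propagate}
\sup_{\Omega_j}|F|\leqslant1\ \text{ and }\ \max_\T|F|\leqslant\epsilon_j\quad\Longrightarrow\quad\max_K|F|\leqslant1/j.
\end{equation}
Choose $1=M_1\leqslant M_2\leqslant\cdots$ with $M_{j+1}\geqslant1/\epsilon_j$. Let $X$ consist of the functions
$$f=\sum_{j=1}^\infty F_j|_K,\qquad F_j\in H^\infty(\Omega_j),\qquad \sum_{j=1}^\infty M_j\sup_{\Omega_j}|F_j|<\infty.$$
Let $\|f\|_X$ be the infimum of the last sum over all such representations. Then $X$ is a quotient of an $\ell^1$-sum of Banach spaces by a closed subspace, and (1) holds.

Multiplication by $z$ is clearly bounded. If $\lambda\in K$, then $1\notin(z-\lambda)X$. If $\lambda\notin K$, choose $J$ with $\lambda\notin\overline{\Omega}_J$. In a representation of $f$, replace the first $J$ terms by the single term $F_1+\dots+F_J\in H^\infty(\Omega_J)$. This increases the weighted sum by a factor of at most $M_J$. Since $(z-\lambda)^{-1}$ is bounded on $\Omega_J$, it follows that division by $z-\lambda$ is bounded on $X$. This proves (2).

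Finally, suppose $f=0$ on $\T$. After scaling, $f$ has a representation whose weighted sum is at most $1$. The partial sum $F_1+\dots+F_j$ is bounded by $1$ on $\Omega_j$. On $\T$ it equals $-\sum_{i>j}F_i$, so there it is bounded by $1/M_{j+1}\leqslant\epsilon_j$. By (\ref{propagate}), the partial sums tend to $0$ on $K$. This proves (3).
\end{proof}

We now solve Problem 3.1 of \cite{KO}.

\begin{theorem}\label{main2}
A set $K$ is the spectrum of a non-periodic automorphism of a unital commutative semisimple Banach algebra if and only if $K$ is compact and connected and $\T\subset K\subset\C^*$. The algebra can always be chosen to be regular.
\end{theorem}

\begin{proof}
Necessity is known \cite{KS,Hu}; we recall the argument, following \cite{KO} for connectedness. The spectrum is a compact subset of $\C^*$, and it contains $\T$ by Corollary \ref{main1}. If it were disconnected, it would have a non-empty clopen part lying entirely inside or entirely outside $\T$. A non-zero $f$ in the corresponding spectral subspace would satisfy $\|U^nf\|\to0$ as $n\to+\infty$ or as $n\to-\infty$. This is impossible, because $\|U^nf\|\geqslant\|f\|_\infty>0$.

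For sufficiency, take $X$ from Lemma \ref{qa} and let
$$Y=\{(z,\zeta)\in\C^2:|z|=1,\ 0<|\zeta|\leqslant1\}.$$
Let $A$ consist of the functions on $Y$ of the form
$$F(z,\zeta)=c+\zeta f(z)+\zeta h(z,\zeta),\qquad c\in\C,\quad f\in X,\quad h\in C_0(Y).$$
As $\zeta\to0$, we have $F\to c$ and $(F-c)/\zeta\to f(z)$. By Lemma \ref{qa}(3), $F$ therefore determines the triple $(c,f,h)$. Give $A$ the complete norm $|c|+\|f\|_X+\sup_Y|h|$. The pointwise product corresponds to
$$(c_1,f_1,h_1)(c_2,f_2,h_2)=\bigl(c_1c_2,\ c_1f_2+c_2f_1,\ c_1h_2+c_2h_1+\zeta(f_1+h_1)(f_2+h_2)\bigr).$$
The last entry lies in $C_0(Y)$, and the norm is submultiplicative by Lemma \ref{qa}(1). So $A$ is a unital commutative Banach algebra. It is semisimple, since it is an algebra of functions.

Let $\varphi(z,\zeta)=(z,z\zeta)$ and $UF=F\circ\varphi$. Then $U$ is multiplicative, and
$$U(c,f,h)=(c,\ zf,\ z\cdot h\circ\varphi).$$
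Thus $U$ is the direct sum of the identity on $\C$, an operator with spectrum $K$, and an invertible isometry. As $\T\subset K$, we get $\sigma(U)=K$. Since $0\notin K$, the map $U$ is an automorphism. Since $K$ is infinite, it is non-periodic.

It remains to check regularity. Let $Y^*$ be the one-point compactification of $Y$. The set $J=\zeta C_0(Y)\subset A$ is an ideal of $C(Y^*)$. Let $\xi$ be a character of $A$. If $\xi(g)=1$ for some $g\in J$, then $F\mapsto\xi(Fg)$ extends $\xi$ to a character of $C(Y^*)$, so $\xi$ is a point evaluation. If $\xi$ vanishes on $J$, then $\xi(F)=c$, because $(F-c)^2\in J$. Hence $\M=Y^*$. The algebra $A$ contains every continuous function on $Y^*$ that is constant near the added point, so it is regular.
\end{proof}

\section{Spectra of Invertible Weighted Automorphisms}

We now allow $r_-<r_+$. Theorem \ref{tempered} may then give no circle, since it can happen that no non-periodic point is tempered. It still controls all invariant measures.

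\begin{lemma}\label{sparse}
Suppose $w$ is invertible and $\sigma(T)$ contains none of the circles $r\T$ with $r_-\leqslant r\leqslant r_+$. Then there is $N\geqslant1$ such that, for every $f\in(U^N-I)A$ and every $x\in\M$,
$$\lim_{n\to\infty}\frac1{2n+1}\sum_{|j|\leqslant n}|f(\varphi_j(x))|=0.$$
\end{lemma}

\begin{proof}
The resolvent set is open and $[r_-,r_+]$ is compact. So there is $\delta\in(0,1)$ such that each of these circles contains a closed arc of angle $4\delta$ that misses $\sigma(T)$. Let $N=\lfloor\pi/\delta\rfloor!$.

Let $\mu$ be any $\varphi$-invariant regular Borel probability measure on $\M$. Apply Theorem \ref{birkhoff} to $\log|w|$. For almost every $y$, there is $r(y)\in[r_-,r_+]$ such that
$$\frac1n\log|w_{(n)}(y)|\to\log r(y)\qquad\text{as }|n|\to\infty.$$
Such a point is $r(y)$-tempered, so $\varphi_N(y)=y$ by Theorem \ref{tempered}. Then $f(y)=0$. Hence $\int|f|\,d\mu=0$.

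Every weak$^*$ cluster point of the measures $(2n+1)^{-1}\sum_{|j|\leqslant n}\delta_{\varphi_j(x)}$ is an invariant probability measure. The conclusion follows by weak$^*$ compactness.
\end{proof}

The next theorem extends the Kamowitz--Scheinberg theorem to all invertible weights. When $r_-=r_+=1$, it is Corollary \ref{main1}.

\begin{theorem}\label{main3}
Suppose $U$ is non-periodic and $w$ is invertible. Then the set
$$K=\sigma(T)\cap\{\lambda\in\C:r_-\leqslant|\lambda|\leqslant r_+\}$$
separates $0$ from $\infty$. In particular, so does $\sigma(T)$.
\end{theorem}

\begin{proof}
Assume the contrary, and let $\Omega$ be the unbounded component of $\C\setminus K$ with the point $0$ removed. Then $\Omega$ is a domain containing both
$$V_+=\{|\lambda|>r_+\}\qquad\text{and}\qquad V_-=\{0<|\lambda|<r_-\}.$$
The set $K$ contains no circle centred at $0$, so Lemma \ref{sparse} applies. Since $U^N\ne I$, there is a non-zero $f\in(U^N-I)A$. After multiplying $f$ by a constant, we can choose $x\in\M$ with $f(x)=\|f\|_\infty=1$. By Lemma \ref{sparse}, the set
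$$\Lambda=\bigl\{n\geqslant1:|f(\varphi_n(x))|>\tfrac12\ \text{ or }\ |f(\varphi_{-n}(x))|>\tfrac12\bigr\}$$
has density zero. Define $E$ by (\ref{E}).

For $k\geqslant1$ and $\lambda\in\C^*\setminus\sigma(T)$, put
$$h=(\lambda I-T)^{-1}f^k,\qquad\Phi_k(\lambda)=\lambda h(x),\qquad a_k(n)=w_{(n)}(x)f(\varphi_n(x))^k.$$
Iterating the equation $\lambda h=f^k+Th$ forwards and backwards gives, for all $m\geqslant1$,
\begin{align*}
\Phi_k(\lambda)&=\sum_{n=0}^{m-1}a_k(n)\lambda^{-n}+\lambda^{1-m}w_{(m)}(x)h(\varphi_m(x))\\
&=-\sum_{n=1}^{m}a_k(-n)\lambda^{n}+\lambda^{m+1}w_{(-m)}(x)h(\varphi_{-m}(x)).
\end{align*}
As $m\to\infty$, the first remainder tends to $0$ if $\lambda\in V_+$, and the second does so if $\lambda\in V_-$. Thus, off $\sigma(T)$,
\begin{equation}\label{series}
\Phi_k(\lambda)=\sum_{n\geqslant0}a_k(n)\lambda^{-n}\ \text{ on }V_+,\qquad
\Phi_k(\lambda)=-\sum_{n\geqslant1}a_k(-n)\lambda^{n}\ \text{ on }V_-.
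\end{equation}
Since $|a_k(n)|\leqslant|w_{(n)}(x)|$, these series converge on all of $V_+$ and $V_-$ respectively, with local bounds independent of $k$. They extend $\Phi_k$ analytically to
$$\C^*\setminus K=\bigl(\C^*\setminus\sigma(T)\bigr)\cup V_+\cup V_-.$$
The resolvent is locally bounded and $\|f^k\|\geqslant1$. So on each compact subset of $\Omega$ we have $|\Phi_k|\leqslant C\|f^k\|$, with $C$ independent of $k$.

Let $\Psi_k=\mathcal E\Phi_k$. By (\ref{local}), for each compact $L\subset\Omega$,
\begin{equation}\label{global}
\max_L|\Psi_k|\leqslant C_L\|f^k\|.
\end{equation}
The function $E$ is even, vanishes on $\pm\Lambda$, and satisfies $E(0)=1$. By the definition of $\Lambda$,
$$|E(n)a_k(n)|\leqslant2^{-k}|E(n)w_{(n)}(x)|\qquad\text{for all }n\ne0.$$
Since $E$ has exponential type zero and $a_k(0)=1$, it follows from (\ref{series}) that
\begin{equation}\label{ends}
\Psi_k=1+O(2^{-k})\ \text{ on }V_+,\qquad\Psi_k=O(2^{-k})\ \text{ on }V_-,
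\end{equation}
uniformly on compact subsets.

Fix $\lambda_1\in V_+$ and a closed disc $\Delta\subset V_-$. By Lemma \ref{two}, (\ref{global}) and (\ref{ends}),
$$|\Psi_k(\lambda_1)|\leqslant C\,2^{-\gamma k}\|f^k\|^{1-\gamma}.$$
By (\ref{radius}), $\|f^k\|^{1/k}\to1$, so the right side tends to $0$. But $\Psi_k(\lambda_1)\to1$ by (\ref{ends}). This contradiction proves the theorem.
\end{proof}

For the converse we need a bilateral shift whose spectrum lies in the boundary of a given domain. Let $e_n$ be the characteristic function of $\{n\}\subset\Z$. Let $e_+$ and $e_-$ be those of $\{n\geqslant0\}$ and $\{n<0\}$. The first step below uses the familiar idea that a rapidly decreasing weight makes polynomial approximation possible on any simply connected domain.

\begin{lemma}\label{shift}
Suppose $G$ is a simply connected domain, $\rho>1$, and
$$\{|z|\leqslant1/\rho\}\subset G\subset\{|z|\leqslant\rho\}.$$
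Then there is a Banach space $X$ of sequences on $\Z$, containing every $e_n$, such that
\begin{enumerate}
\item $\|e_n\|_X\leqslant C\rho^{|n|}$ and $|a(n)|\leqslant C\rho^{|n|}\|a\|_X$ for all $n\in\Z$ and $a\in X$;
\item multiplication by $e_+$ is bounded on $X$;
\item the shift $(Sa)(n)=a(n+1)$ is bounded on $X$, and $\sigma(S)\subset\partial G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{\lambda_i\}$ be dense in $\C\setminus\overline G$. By Runge's theorem, there are polynomials $q_{ij}$ that converge to $(z-\lambda_i)^{-1}$ locally uniformly on $G$ as $j\to\infty$. Each function $Q_i=\sup_j|q_{ij}|$ is locally bounded on $G$. Take an exhaustion $\emptyset=G_0\subset G_1\subset\cdots$ of $G$ by compact sets, each contained in the interior of the next, and put
$$v=\Bigl(1+\max_{i\leqslant s}\sup_{G_s}Q_i\Bigr)^{-2}\quad\text{on }G_s\setminus G_{s-1}.$$
Then $v\leqslant1$, $v$ is bounded away from $0$ on compact sets, and each $vQ_i^2$ is bounded.

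Let $H$ be the closure of the polynomials in $L^2(G,v\,dx\,dy)$. Its elements are analytic in $G$, and convergence in $H$ implies locally uniform convergence. Let $Z$ be multiplication by $z$ on $H$.

By dominated convergence, $(z-\lambda_i)^{-1}\in H$ for all $i$. By density, $(z-\lambda)^{-1}\in H$ for all $\lambda\notin\overline G$. For such $\lambda$, division by $z-\lambda$ maps polynomials into $H$ and is bounded, so $Z-\lambda$ is invertible. If instead $\lambda\in G$, the map $q\mapsto(q-q(\lambda))/(z-\lambda)$ is bounded on polynomials in the norm of $H$, by the maximum principle near $\lambda$. Hence $Z-\lambda$ is injective, and
\begin{equation}\label{split}
(Z-\lambda)H=\{h\in H:h(\lambda)=0\},\qquad H=\C1\oplus(Z-\lambda)H.
\end{equation}

Let $X=H^*\oplus H$, where $H^*$ is the Banach space dual. Identify $(\xi,h)\in X$ with the sequence given by
$$a(n)=\xi(z^n),\qquad a(-n-1)=\frac{h^{(n)}(0)}{n!},\qquad n\geqslant0.$$
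This identification is injective, since polynomials are dense in $H$ and $G$ is connected. We have $\|z^n\|_H\leqslant C\rho^n$. By Cauchy's estimate, the functional $h\mapsto h^{(n)}(0)/n!$ has norm at most $C\rho^n$. These two bounds give (1). Multiplication by $e_+$ is the projection onto $H^*$, which gives (2).

The shift is $S(\xi,h)=(Z^*\xi,\ Zh+\xi(1))$, so it is bounded. The equation $(S-\lambda)(\xi,h)=(\xi_0,h_0)$ reads
$$(Z-\lambda)^*\xi=\xi_0,\qquad(Z-\lambda)h=h_0-\xi(1).$$
If $\lambda\notin\overline G$, it has a unique solution because $Z-\lambda$ is invertible. If $\lambda\in G$, then by (\ref{split}) the second equation is solvable exactly when $\xi(1)=h_0(\lambda)$, and it then determines $h$. The first equation prescribes $\xi$ as a bounded functional on $(Z-\lambda)H$. By (\ref{split}), there is again exactly one solution. This proves (3).
\end{proof}

\begin{theorem}\label{main4}
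Suppose $K\subset\C^*$ is compact and separates $0$ from $\infty$. Then for every sufficiently large $R$ there are a regular unital commutative semisimple Banach algebra $A$, a non-periodic automorphism $U$ of $A$, and an invertible $w\in A$, such that
$$\sigma(wU)=K\cup\{R,1/R\}.$$
\end{theorem}

\begin{proof}
Work in the Riemann sphere. Let $V$ be the component of the complement of $K$ that contains $\infty$. Then $0\notin\overline V$. Let $G$ be the component of the complement of $\overline V$ that contains $0$. It is bounded, it is simply connected because $\overline V$ is connected, and $\partial G\subset\partial V\subset K$. Choose $\rho$ and $X$ as in Lemma \ref{shift}, and let $R>\rho^3$.

For a sequence $f$ on $\Z$, put $(Jf)(n)=R^{|n|}f(n)$. Let $A_0=J^{-1}X$, with norm $\|f\|=\|Jf\|_X$. By Lemma \ref{shift}(1), $|f(n)|\leqslant C(\rho/R)^{|n|}\|f\|$. So for $f,g\in A_0$,
\begin{equation}\label{product}
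\sum_n\|f(n)g(n)e_n\|\leqslant C\|f\|\,\|g\|\sum_n(\rho^3/R)^{|n|}<\infty.
\end{equation}
Thus $A_0$ is closed under pointwise multiplication, and this multiplication is continuous. By Lemma \ref{shift}(2), the same holds for
$$A_1=A_0\oplus\C e_+\oplus\C e_-.$$
With an equivalent norm, $A_1$ is a unital Banach algebra of functions on $\Z$, and so it is semisimple.

A character of $A_1$ that does not vanish at $e_n$ is evaluation at $n$. A character that vanishes at every $e_n$ vanishes at $f^2$ for all $f\in A_0$, by (\ref{product}), and hence on $A_0$. So the maximal ideal space of $A_1$ is $\Z\cup\{\pm\infty\}$. As $A_1$ contains all locally constant functions on this space, it is regular.

Let $w_1=Re_++R^{-1}e_-$, which is invertible in $A_1$. Let $(U_1f)(n)=f(n+1)$ and $T_1=w_1U_1$. Since $R^{|n|}w_1(n)=R^{|n+1|}$ for all $n\in\Z$, we have $JT_1=SJ$ on $A_0$. The shift $S$ is invertible, so $U_1=w_1^{-1}T_1$ maps $A_0$ onto itself. Also $U_1e_\pm=e_\pm\pm e_{-1}$. Hence $U_1$ is an automorphism of $A_1$. It is non-periodic, since $U_1^ne_0=e_{-n}$.

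The restriction of $T_1$ to $A_0$ has spectrum in $\partial G$. On $A_1/A_0$, the operator $T_1$ induces the diagonal matrix with entries $R$ and $1/R$. Therefore
$$\{R,1/R\}\subset\sigma(T_1)\subset\partial G\cup\{R,1/R\}.$$
Finally, take $A=A_1\oplus C(K)$, $U=U_1\oplus I$ and $w=(w_1,z)$. Then $\sigma(wU)=\sigma(T_1)\cup K=K\cup\{R,1/R\}$.
\end{proof}

\begin{corollary}
A compact set $K\subset\C^*$ separates $0$ from $\infty$ if and only if, for some finite set $F$, the set $K\cup F$ is the spectrum of an invertible weighted automorphism $wU$ with $U$ non-periodic. Two points always suffice for $F$.
\end{corollary}

\begin{proof}
Removing a finite set does not disconnect a domain. So the result follows from Theorems \ref{main3} and \ref{main4}.
\end{proof}

\begin{example}
Let $K$ be the ellipse $x^2/4+y^2=1$. In the proof of Theorem \ref{main4} we may take $\rho=2$ and $R=9$. This gives an invertible weighted automorphism, with $U$ non-periodic, whose spectrum is $K\cup\{9,1/9\}$. This set contains no circle at all. So in Theorem \ref{main3} one cannot replace separation by the presence of a circle.
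\end{example}

If a compact set $K\subset\C^*$ contains a circle $r\T$, no extra points are needed. One takes the direct sum of multiplication by $z$ on $C(K)$ and $r$ times an irrational rotation on $C(\T)$. We do not determine when the two points can be omitted in general.

\begin{problem}
Among the compact sets $K\subset\C^*$ that separate $0$ from $\infty$ and contain no circle centred at $0$, which are exactly equal to $\sigma(wU)$ for some non-periodic $U$ and invertible $w$?
\end{problem}

\end{document}
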